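\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The strong law for the number of particles at sublinear distances from the tip in branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N(t,x)$ be the number of particles of a branching Brownian motion to the right of $m_t-x$ at time $t$, where $m_t=\sqrt2t-\frac3{2\sqrt2}\log t$. Flath proved that $N(t,x_t)$, suitably normalised, converges in probability to the limit $Z_\infty$ of the derivative martingale when $1\ll x_t\ll t$. He conjectured that the convergence is almost sure for $x_t\ge\sqrt t(\log t)^{1+\epsilon}$. We give a necessary and sufficient condition for almost sure convergence along an arbitrary set of pairs $(t,x)$ with $x=o(t)$. For non-decreasing $x_t$ it reads $\int^\infty x_t^{-3}\dd t<\infty$, so the conjecture holds and the true threshold is at $t^{1/3}$. The same condition decides whether the overlap distribution converges almost surely. We also compute the almost sure lower limit, which stays equal to $Z_\infty$ as long as $x_t\gg\log\log t$.
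\end{abstract}

\section{Introduction and results}
\subsection{Introduction}

In a standard dyadic branching Brownian motion (BBM), started from one particle at the origin, particles move as independent Brownian motions and split in two at rate one. We write $\cN_t$ for the population at time $t$, $X_u(s)$ for the position at time $s\le t$ of the ancestor of $u\in\cN_t$, and $(\cF_t)$ for the natural filtration.

By Bramson's theorem \cite{Br}, the maximum at time $t$ is at a tight distance from $m_t\coloneqq\sqrt2t-\frac3{2\sqrt2}\log t$. Lalley and Sellke \cite{LS} described its limit law through the derivative martingale. We use the following classical facts: almost surely,
\begin{equation}\label{eq:ZW}
\begin{aligned}
Z_t&\coloneqq\sum_{u\in\cN_t}(\sqrt2t-X_u(t))e^{\sqrt2X_u(t)-2t}\longrightarrow Z_\infty\in(0,\infty),\\
W_t&\coloneqq\sum_{u\in\cN_t}e^{\sqrt2X_u(t)-2t}\longrightarrow0 .
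\end{aligned}
\end{equation}
For $u\in\cN_r$, let $Z_\infty^{(u)}$ be the corresponding limit for the subtree of $u$.

This paper is about the size of the population behind the tip. Set
\[
N(t,x)\coloneqq\#\{u\in\cN_t:X_u(t)\ge m_t-x\},\qquad f(t,x)\coloneqq\pi^{-1/2}x\,e^{\frac{m_t}tx-\frac{x^2}{2t}} .
\]
Flath \cite{Fl} proved that $N(t,x_t)/f(t,x_t)\to Z_\infty$ in probability whenever $x_t\to\infty$ and $x_t=o(t)$. He showed that almost sure convergence fails for $x_t\le t^{1/3}$, and conjectured that it holds for $x_t\ge\sqrt t(\log t)^{1+\epsilon}$ \cite[Conjecture 1.6]{Fl}. Berestycki, Chataignier and Flath \cite{BCF} recently returned to the question of when the convergence is almost sure, and left it open. We answer it for the whole sublinear range.

\subsection{Main results}

Call a set $A\subset[1,\infty)^2$ of pairs $(t,x)$ \emph{admissible} if $t$ is unbounded on $A$ and $x/t\to0$ as $t\to\infty$ in $A$. No regularity is assumed. Define
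\[
d_A(s)\coloneqq\inf_{(t,x)\in A}\max\big(x,|t-s|^{1/2}\big),\qquad I(A)\coloneqq\int_1^\infty\frac{\dd s}{d_A(s)^3}.
\]
Thus $d_A(s)$ is the parabolic distance from $(s,0)$ to $A$.

\begin{theorem}\label{th:main}
Let $A$ be admissible.
\begin{enumerate}
\item[(i)] If $I(A)<\infty$, then
\[
\lim_{t_0\to\infty}\ \sup_{(t,x)\in A,\ t\ge t_0}\left|\frac{N(t,x)}{f(t,x)}-Z_\infty\right|=0\qquad\text{a.s.}
\]
\item[(ii)] If $I(A)=\infty$, then
\[
\limsup_{t\to\infty,\ (t,x)\in A}\frac{N(t,x)}{f(t,x)}=\infty\qquad\text{a.s.}
\]
\end{enumerate}
\end{theorem}

For monotone curves the criterion takes a familiar form.

\begin{corollary}\label{cor:test}
Let $h\ge1$ be non-decreasing, and let $\epsilon_t\to0$ satisfy $h(t)\le\epsilon_tt$. If $\int^\infty h(t)^{-3}\dd t<\infty$, then
\[
\sup_{h(t)\le x\le\epsilon_tt}\left|\frac{N(t,x)}{f(t,x)}-Z_\infty\right|\xrightarrow[t\to\infty]{}0\qquad\text{a.s.}
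\]
Otherwise $\limsup_{t\to\infty}N(t,h(t))/f(t,h(t))=\infty$ a.s. In particular, Conjecture 1.6 of \cite{Fl} holds.
\end{corollary}

For example, with $x_t=t^{1/3}(\log t)^p$ the convergence is almost sure if and only if $p>1/3$. Along the times $t_n=2^n$, it is almost sure if and only if $\sum_n1/x_{t_n}<\infty$; see Lemma \ref{lem:boxes}.

Below $t^{1/3}$ the strong law fails from above only, until a second threshold at $\log\log t$.

\begin{theorem}\label{th:liminf}
Let $x_t=o(t)$ and $x_t/\log\log t\to\ell\in(0,\infty]$. Then
\[
\liminf_{t\to\infty}\frac{N(t,x_t)}{f(t,x_t)}=\Big(1-\frac1{\sqrt2\,\ell}\Big)_+Z_\infty\qquad\text{a.s.}
\]
\end{theorem}

Finally, sample two particles independently and uniformly among those counted by $N(t,x)$. Let $\mu_{t,x}$ be the law, given the BBM, of their splitting time. The splitting time is $t$ if they coincide, and $\mu_{t,x}=\delta_0$ if $N(t,x)=0$. By \cite[Theorem 1.4]{Fl}, $\mu_{t,x_t}$ converges in probability to the random probability measure $\mu_\infty$ given by
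\[
\mu_\infty([r,\infty))=Z_\infty^{-2}\sum_{u\in\cN_r}\big(e^{\sqrt2X_u(r)-2r}Z^{(u)}_\infty\big)^2 .
\]

\begin{theorem}\label{th:overlap}
Let $A$ be admissible, with $x\to\infty$ as $t\to\infty$ in $A$. If $I(A)<\infty$, then almost surely $\mu_{t,x}\to\mu_\infty$ weakly as $t\to\infty$ in $A$. If $I(A)=\infty$, then almost surely $\limsup\mu_{t,x}([r,\infty))=1$ along $A$, for every $r$.
\end{theorem}

\subsection{Discussion and related work}

The exponent $3$ has a simple explanation. Consider a particle at position $\sqrt2s-a$ at time $s=t-x^2$, with $x\ll\sqrt t$. Its descendants contribute to $N(t,x)$ an amount of order $e^{-\sqrt2a}t^{3/2}x^{-3}f(t,x)$. Particles reach this position at rate $s^{-3/2}e^{\sqrt2a}$, so those that are advanced enough to change the ratio $N/f$ appear at rate $x^{-3}$. This is the mechanism that Flath used for $x\le t^{1/3}$. Theorem \ref{th:main} says that it is the only obstruction.

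Over a time window of length $x^2$, the obstruction has probability of order $1/x$. Our main estimate, Proposition \ref{prop:box}, matches this order with no logarithmic loss, uniformly over the window. The order $1/x$ is consistent with the $1$-stable fluctuations found by Maillard and Pain \cite{MP} for $Z_t$, and by Mytnik and Ryzhik \cite{MyR} and Hartung, Louidor and Wu \cite{HLW2} for the limiting extremal process. Killing particles at a well-placed barrier is a standard device, used in this spirit in \cite{Br,AS,MP}. Here we combine it with a maximal inequality in the two parameters $(t,x)$.

Several related laws of large numbers are known. Level sets of the limiting extremal process, where $t\to\infty$ first, were treated in probability in \cite{CHL} and almost surely in \cite{HLW1}. At linear distances from the tip, almost sure convergence is due to Biggins \cite{Big}; see also \cite{GKS}. For distances up to order $\sqrt t$, convergence in probability of related sums appears in \cite{Mad,MR}. Chen and Pain \cite{CP} recently proved that the subcritical additive martingale limits, divided by the distance to the critical parameter, converge almost surely to $2Z_\infty$. Our Proposition \ref{prop:early} is a finite-horizon relative of their theorem. As in \cite{Big,CP}, uniformity in a parameter is obtained from moment bounds.

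Hu \cite{Hu1} gave an integral test for exceptionally advanced particles of a branching random walk. Proposition \ref{prop:dips} is a version of its divergent half for BBM without monotonicity, and its second moment proof follows \cite{AS,Hu1}. Theorem \ref{th:liminf} is the counterpart for level sets of Hu's law of the iterated logarithm for the extremal position \cite{Hu2}. It uses decorrelation between distant times, as in \cite{ABK}.

As a by-product we obtain, for $0<\alpha<\beta$ and with $Y_u=\sqrt2t-X_u(t)$,
\begin{equation}\label{eq:gibbs}
\sum_{u\in\cN_t}Y_ue^{-\sqrt2Y_u}\one_{\{\alpha<Y_u/\sqrt t\le\beta\}}\xrightarrow[t\to\infty]{}Z_\infty\int_\alpha^\beta\sqrt{\tfrac2\pi}\,z^2e^{-z^2/2}\dd z\quad\text{a.s.}
\end{equation}
Convergence in probability is due to Madaule \cite{Mad}. It is asked in \cite{BCF} whether his theorem holds almost surely. The limit \eqref{eq:gibbs} answers this for the endpoint of the path; we do not treat functionals of the whole path.

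\section{Proof of the main results}\label{sec:main}

We deduce the theorems from four propositions, which are proved in Section \ref{sec:props}.

Put $\lambda=\sqrt2$, fix $L\ge0$, and let $Y_u(t)\coloneqq L+\lambda t-X_u(t)$. Constants $c,C$ may depend on $L$ and on the parameter $\delta$ and the function $\chi$ introduced below. Let $G_L$ be the event that $Y_u(t)>0$ for all $t$ and $u$. Doob's inequality for $W_t$ gives $\Prob(G_L^c)\le e^{-\lambda L}$. Set
\[
z_\infty\coloneqq e^{-\lambda L}Z_\infty,\qquad y=y(t,x)\coloneqq L+x+\tfrac3{2\lambda}\log t .
\]
By \eqref{eq:ZW}, $\sum_uY_u(t)e^{-\lambda Y_u(t)}\to z_\infty$ a.s. We have $N(t,x)=\#\{u:Y_u(t)\le y\}$, and as $t\to\infty$ with $x=o(t)$,
\begin{equation}\label{eq:f}
f(t,x)\sim\pi^{-1/2}e^{-\lambda L}\,x\,t^{-3/2}e^{\lambda y-y^2/2t}.
\end{equation}
Let $p_\tau$ be the centred Gaussian density of variance $\tau$, and define
\[
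q_\tau(w,v)\coloneqq p_\tau(v-w)-p_\tau(v+w),\qquad
\kappa(t,v)\coloneqq\partial_wq_t(0,v)=\sqrt{\tfrac2\pi}\,\frac v{t^{3/2}}e^{-v^2/2t}.
\]

For each $H\in\{1,2,4,\dots\}$, cut $[1,\infty)$ into intervals $[T,T+D)$ with $D\coloneqq\min(T,H^2)$. Thus $T$ runs through $1,2,4,\dots,H^2,2H^2,3H^2,\dots$ The \emph{boxes} $Q=[T,T+D)\times[H,2H)$ partition $[1,\infty)^2$. We write $H_Q$ for $H$ when needed.

\begin{lemma}\label{lem:boxes}
The sum of $1/H_Q$ over all boxes with $H>T^{2/5}$ is finite. Moreover, $I(A)<\infty$ if and only if $\sum_{Q\cap A\ne\emptyset}1/H_Q<\infty$.
\end{lemma}

\begin{proof}
For given $H$, at most $2\log_2H+\sqrt H$ boxes have $H>T^{2/5}$. This proves the first claim. Any other box has $D=H^2$, and if it meets $A$ then $d_A\le2H$ on $[T,T+D)$. The sum of $1/H=\int_T^{T+D}H^{-3}\dd s$ over these boxes is therefore at most
\[
\int_1^\infty\sum_{H\ge d_A(s)/2}H^{-3}\dd s\le CI(A).
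\]
Conversely, $d_A(s)^{-3}\le\sum_{Q\cap A\neq\emptyset}\max\big(H,\operatorname{dist}(s,[T,T+D))^{1/2}\big)^{-3}$, and each term has integral at most $C/H$.
\end{proof}

The first proposition controls the evolution up to half of the final time, for all parameters at once.

\begin{proposition}\label{prop:early}
Almost surely on $G_L$,
\[
\sum_{u\in\cN_s}e^{-\lambda Y_u(s)}\frac{q_{t-s}(Y_u(s),v)}{\kappa(t,v)}\longrightarrow z_\infty
\]
as $s\to\infty$ and $v/t\to0$, uniformly over $t\ge2s$ and $v>0$.
\end{proposition}

The remaining time is treated box by box. To a box $Q$ we attach the barrier
\begin{equation}\label{eq:barrier}
b(s)\coloneqq\frac3{2\lambda}\log_+\frac T{2\rho(s)},\qquad\text{where }\rho(s)\coloneqq\max(T-s,H^2).
\end{equation}
It vanishes on $[0,T/2]$ and equals a constant $\bar b$ on $[T,\infty)$. Write $w_u(s)\coloneqq Y_u(s)-b(s)$. Fix $\delta\in(0,1)$ and an even, smooth probability density $\chi$ supported in $[-\delta,\delta]$.

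\begin{proposition}\label{prop:box}
There are constants $C,H_0$ such that the following holds for every box with $H_0\le H\le T/1000$. On $G_L$, outside an event of probability at most $C/H$, we have for all $t\in[T,T+D)$ and $v\in[H/2,3H]$:
\begin{equation}\label{eq:low}
\#\{u\in\cN_t:w_u(t)\le2H/3\}\le T^{-3/2}e^{\lambda(\bar b+3H/4)},
\end{equation}
\begin{equation}\label{eq:local}
\begin{split}
\bigg|&\sum_{u\in\cN_t}e^{-\lambda Y_u(t)}\chi(v-w_u(t))\\
&\quad-\int\sum_{u\in\cN_{T/2}}e^{-\lambda Y_u(T/2)}q_{t-T/2}(Y_u(T/2),v+z)\chi(z)\dd z\bigg|\le\delta\,\kappa(t,v).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Let $t\to\infty$ in $A$, and let $Q$ be the box containing $(t,x)$. By Lemma \ref{lem:boxes} we have $H\to\infty$, and by admissibility $H/T\to0$. By the same lemma and Borel--Cantelli, almost surely on $G_L$ the bounds \eqref{eq:low} and \eqref{eq:local} hold for all large $t$.

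Uniformly in $v\in[H/2-1,3H+1]$ we have $\partial_v\log\kappa=1/v-v/t\to0$. So \eqref{eq:local} and Proposition \ref{prop:early} give, for all large $t$ and all $v\in[H/2,3H]$,
\begin{equation}\label{eq:local2}
\Big|\sum_{u\in\cN_t}e^{-\lambda Y_u(t)}\chi(v-w_u(t))-z_\infty\kappa(t,v)\Big|\le2\delta\,\kappa(t,v).
\end{equation}
Put $v_0=y-\bar b$, so that $N(t,x)=\#\{u:w_u(t)\le v_0\}$. By \eqref{eq:barrier},
\[
0\le v_0-x\le L+\tfrac3{2\lambda}\log(4H^2).
\]
Hence $v_0\sim x$, and eventually $v_0\in[H,3H-1]$. Either $\bar b=0$, or $H\le\sqrt T$ and $\bar b=O(\log T)$. In both cases $(y^2-v_0^2)/t\to0$. By \eqref{eq:f},
\begin{equation}\label{eq:mass}
\int_{H/2}^{v_0\pm\delta}e^{\lambda(v+\bar b)}\kappa(t,v)\dd v\sim\lambda^{-1}e^{\lambda(y\pm\delta)}\kappa(t,v_0)\sim e^{\lambda(L\pm\delta)}f(t,x).
\end{equation}
Now let
\[
J_\pm\coloneqq\sum_{u\in\cN_t}\int_{H/2}^{v_0\pm\delta}e^{\lambda(v-w_u(t))}\chi(v-w_u(t))\dd v .
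\]
Since $\chi$ is a probability density on $[-\delta,\delta]$,
\[
e^{-\lambda\delta}J_-\le N(t,x)\le e^{\lambda\delta}J_++\#\{u:w_u(t)\le2H/3\}.
\]
The last term is $o(f(t,x))$ by \eqref{eq:low}, because $f(t,x)\ge cT^{-3/2}e^{\lambda(\bar b+H)-9H^2/2T}$ by \eqref{eq:mass}. To evaluate $J_\pm$, multiply \eqref{eq:local2} by $e^{\lambda(v+\bar b)}$, integrate, and use \eqref{eq:mass}. Almost surely on $G_L$, all limit points of $N/f$ along $A$ then lie between $e^{-2\lambda\delta}(Z_\infty-2\delta e^{\lambda L})$ and $e^{2\lambda\delta}(Z_\infty+2\delta e^{\lambda L})$. Let $\delta\to0$, then $L\to\infty$.
\end{proof}

We record two consequences of part (i). First, if $x_n\to\infty$ and $x_n/t_n\to0$, every subsequence has a further subsequence along which $\sum1/x_n<\infty$. By Lemma \ref{lem:boxes}, we recover Flath's theorem:
\begin{equation}\label{eq:prob}
N(t,x)/f(t,x)\to Z_\infty\quad\text{in probability as }x\to\infty,\ x/t\to0 .
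\end{equation}
Second, take $L=0$ and $A=\{t^{0.4}\le x\le t^{0.6}\}$. Almost surely,
\[
n(y)\coloneqq\#\{u:Y_u(t)\le y\}\sim Z_\infty\pi^{-1/2}yt^{-3/2}e^{\lambda y-y^2/2t}
\]
uniformly in $y\in[\alpha\sqrt t,\beta\sqrt t]$. Integrating $\int ye^{-\lambda y}\dd n(y)$ by parts gives \eqref{eq:gibbs}; the boundary terms are $O(t^{-1/2})$.

For part (ii) we need a supply of advanced particles.

\begin{proposition}\label{prop:dips}
Let $\mathcal J\subset\mathbb N$, and let $0\le a_n\le2\log n$ for $n\in\mathcal J$. If $\sum_{n\in\mathcal J}n^{-3/2}e^{\lambda a_n}=\infty$, then almost surely $\max_uX_u(n)\ge\lambda n-a_n-1$ for infinitely many $n\in\mathcal J$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Take $L=0$. By \eqref{eq:prob}, there are $c_1>0$ and $k_0\ge1$ such that
\begin{equation}\label{eq:half}
\Prob\big(N(\tau,x')\ge c_1x'e^{\lambda x'}\big)\ge\tfrac12\qquad\text{whenever }k_0\le x'\le3\sqrt\tau .
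\end{equation}
Fix an integer $k\ge k_0$. Consider the boxes that meet $A$ and satisfy $H\le T^{2/5}$ and $T\ge T_0$, where $T_0$ is large depending on $k$. By Lemma \ref{lem:boxes}, $\sum1/H_Q=\infty$ over these boxes. To each of them attach the set of $H^2$ integers
\[
\mathcal J_Q=\mathbb Z\cap[T-(k^2+1)H^2,\,T-k^2H^2).
\]
For fixed $H$ these sets are disjoint. For $n\in\mathcal J\coloneqq\bigcup\mathcal J_Q$, choose the box with $n\in\mathcal J_Q$ that has the smallest $H$. Call this value $H_n$, and choose a point $(t_n,x_n)\in A$ in that box. Then
\[
\infty=\sum_Q\sum_{n\in\mathcal J_Q}H_Q^{-3}\le\tfrac87\sum_{n\in\mathcal J}H_n^{-3},
\qquad
k^2H_n^2\le\tau_n\coloneqq t_n-n\le(k^2+2)H_n^2 .
\]
So Proposition \ref{prop:dips} applies to
\[
a_n=\frac3{2\lambda}\log\frac n{(k^2+2)H_n^2}-k-1 .
\]
Suppose that $Y_u(n)\le a_n+1$ for some $u$. Since $a_n+1+y(\tau_n,x_n+k)\le y(t_n,x_n)$, the count $N(t_n,x_n)$ is at least the copy of $N(\tau_n,x_n+k)$ in the subtree of $u$. Also $k\le x_n+k\le3\sqrt{\tau_n}$ and $f(t,x)\le xe^{\lambda x}$. By \eqref{eq:half}, the event
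\[
F_n=\{N(t_n,x_n)\ge c_1e^{\lambda k}f(t_n,x_n)\}
\]
then satisfies $\Prob(F_n\mid\cF_n)\ge1/2$. Almost surely this happens for infinitely many $n$. By L\'evy's $0$--$1$ law, $\bigcup_{n\ge n_0}F_n$ has probability one for each $n_0$. Since $k$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
If $A\subset\{x\ge h(t)\}$, then $d_A(s)\ge\min(h(s/2),\sqrt{s/2})$. If $A$ is the graph of $h$, then $d_A(s)\le h(s)$. Apply Theorem \ref{th:main}. For the conjecture, take $h(t)=\sqrt t$.
\end{proof}

The last proposition deals with downward deviations.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(i)] If $1/\lambda<\ell<\infty$, then almost surely
\[
\liminf_{t\to\infty}\ \inf_{\ell\log\log t\le x\le t^{0.35}}\frac{N(t,x)}{f(t,x)}\ge\Big(1-\frac1{\lambda\ell}\Big)Z_\infty .
\]
\item[(ii)] If $x_t\sim\ell\log\log t$ with $0<\ell<\infty$, and $0<\gamma<\min(\ell,1/\lambda)$, then almost surely $\liminf_{t\to\infty}N(t,x_t)/f(t,x_t)\le(1-\gamma/\ell)Z_\infty$.
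\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:liminf}]
For the lower bound we may assume $\ell>1/\lambda$. At times when $x_t\ge t^{0.35}$, use Corollary \ref{cor:test}. At the other times, use Proposition \ref{prop:lower}(i) with a parameter $\ell'\uparrow\ell$. The upper bound follows from Proposition \ref{prop:lower}(ii) if $\ell<\infty$, and from \eqref{eq:prob} if $\ell=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:overlap}]
Fix $r$ and condition on $\cF_r$. For $u\in\cN_r$, let $N_u(t,x)$ count the descendants of $u$ in $N(t,x)$. As in \cite{Fl}, we use that $\mu_{t,x}([r,\infty))=\sum_u(N_u/N)^2$ when $N>0$.

The process $N_u(t,x)$ is a copy of $N(t-r,x')$, where $x'=x+X_u(r)+m_{t-r}-m_t$. Along $A$,
\[
x'-x\to X_u(r)-\lambda r,\qquad f(t-r,x')/f(t,x)\to e^{\lambda X_u(r)-2r}.
\]
The pairs $(t-r,x')$ with $t$ large form an admissible set $A'$. The shift is bounded, so $I(A')<\infty$ if and only if $I(A)<\infty$.

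If $I(A)<\infty$, Theorem \ref{th:main}(i) gives $N_u/f\to e^{\lambda X_u(r)-2r}Z^{(u)}_\infty$ a.s. Hence almost surely $\mu_{t,x}([r,\infty))\to\mu_\infty([r,\infty))$ for all rational $r$. This implies weak convergence.

If $I(A)=\infty$, we may assume by Lemma \ref{lem:boxes} that $A$ is countable. Pick $u\in\cN_r$. By Theorem \ref{th:main}(ii), there are points of $A$ with $t\to\infty$ along which $N_u/f\to\infty$. They can be chosen as functions of $\cF_r$ and of the subtree of $u$. The other subtrees are conditionally independent of these points, so by \eqref{eq:prob} the ratio $(N-N_u)/f$ is tight along them. Thus $N_u/N\to1$ in probability, and hence almost surely along a subsequence. Apply this to every integer $r$.
\end{proof}

\section{Brownian estimates and toolbox}

Under $\Prob_z$, both the Brownian motion $B$ and the process $Y$ start from $z$. The many-to-one lemma \cite{HR} and Girsanov's theorem give, for non-negative $F$,
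\begin{equation}\label{eq:mto}
\E_z\sum_{u\in\cN_s}F(Y_u(r),r\le s)=\E_z\big[e^{\lambda(B_s-z)}F(B_r,r\le s)\big].
\end{equation}
The same identity holds for particles stopped on first hitting a level. By Doob's inequality, the $\Prob_z$-probability that some particle ever reaches $a<z$ is at most $e^{\lambda(a-z)}$.

The kernel $q$ is the transition density of Brownian motion killed at $0$. For $w,v\ge0$,
\begin{equation}\label{eq:q}
|\partial_wq_\tau(w,v)|\le Cv\tau^{-3/2},\qquad q_\tau(w,v)\le Cwv\tau^{-3/2}.
\end{equation}

In the rest of this section, $b$ is either $0$ or a barrier of the form \eqref{eq:barrier}. It is non-negative, non-decreasing and Lipschitz, and $b(s)-b(s-r)\le g(r)\coloneqq2\log(1+r)$. Let $\cN^b_s$ be the set of $u\in\cN_s$ with $w_u>0$ on $[0,s]$. Constants do not depend on $b$.

\begin{lemma}\label{lem:density}
For $s\ge1$ and $F\ge0$,
\begin{equation}\label{eq:density}
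\E\sum_{u\in\cN^b_s}e^{-\lambda Y_u(s)}F(w_u(s))\le Cs^{-3/2}\int_0^\infty(1+w)F(w)\dd w .
\end{equation}
For $z\ge0$, let $V(s,z)$ be the number of $u\in\cN_{s+1}$ that descend from $\cN_s^b$ and satisfy $\min_{[s,s+1]}Y_u\le b(s+1)+z$. Then
\begin{equation}\label{eq:V}
\E V(s,z)\le C(1+z)e^{\lambda(b(s)+z)}s^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be the hitting time of $-g$ by $B$. The bound $\Prob_w(\zeta>n)\le C(1+w)n^{-1/2}$ for $w\ge0$ is classical; we recall the argument of \cite{Nov}. Optional stopping and Harris' inequality give
\begin{align*}
w+\E_wg(\zeta\wedge n)&=\E_w\big[(B_n+g(n))_+\one_{\{\zeta>n\}}\big]\\
&\ge\E_w[(B_n+g(n))_+]\,\Prob_w(\zeta>n)\ge\sqrt{n/2\pi}\;\Prob_w(\zeta>n).
\end{align*}
This first yields $\Prob_w(\zeta>n)\le C(w+g(n))n^{-1/2}$. Therefore
\[
\E_wg(\zeta)=\int_0^\infty g'(r)\Prob_w(\zeta>r)\dd r\le C(1+w),
\]
and the bound follows.

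Now cut $[0,s]$ into thirds, and reverse time on the last one. The density at $b(s)+w$ of Brownian motion started at $L$ and killed on $b$ is at most
\[
\Prob_L\big(\min_{[0,s/3]}B>0\big)\cdot\sup p_{s/3}\cdot\Prob_w(\zeta>s/3)\le C(1+w)s^{-3/2}.
\]
With \eqref{eq:mto} this proves \eqref{eq:density}.

A particle with $w_u(s)=w$ contributes on average at most $Ce^{-(w-z-2)_+^2/2}$ to $V(s,z)$. Applying \eqref{eq:density} with $F(w)=e^{\lambda(b(s)+w)}e^{-(w-z-2)_+^2/2}$ gives \eqref{eq:V}.
\end{proof}

Let $\beta_u$ be the Brownian motion driving $Y_u$, and let $\widetilde\Pi_u$ be the compensated rate-one Poisson process of its branching. For a function $\Psi(r,w)$, define the martingale
\[
\cM_{s_0,s}(\Psi)\coloneqq\int_{s_0}^s\sum_{u\in\cN^b_{r-}}e^{-\lambda Y_u(r)}\Big[(\partial_w\Psi-\lambda\Psi)\dd\beta_u(r)+\Psi\dd\widetilde\Pi_u(r)\Big],
\]
where $\Psi$ is evaluated at $(r,w_u(r))$. It is linear in $\Psi$.

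Suppose that $\Psi$ is smooth and bounded with bounded derivatives, that $\Psi(r,0)=0$, and that $\partial_r\Psi+\frac12\partial_w^2\Psi=0$. Since $\lambda^2/2=1$, and since killing creates no jump, It\^o's formula gives
\begin{equation}\label{eq:ito}
\begin{split}
\bigg[\sum_{u\in\cN^b_r}e^{-\lambda Y_u(r)}&\Psi(r,w_u(r))\bigg]_{r=s_0}^{r=s}\\
&=\cM_{s_0,s}(\Psi)-\int_{s_0}^sb'(r)\sum_{u\in\cN_r^b}e^{-\lambda Y_u(r)}\partial_w\Psi(r,w_u(r))\dd r .
\end{split}
\end{equation}

The next lemma shows that a supremum over two parameters costs only a constant.

\begin{lemma}\label{lem:max}
Let $1\le s_0<s_1$, and let $(\Psi_\theta)$ be indexed by $\theta=(\theta_1,\theta_2)\in[0,1]^2$. Suppose that for $j,k\in\{0,1\}$ the derivatives $\partial_{\theta_2}^j\partial_w^k\Psi_\theta$ are continuous, and Lipschitz in $\theta_1$. Suppose also that
\[
|\partial_{\theta_1}^i\partial_{\theta_2}^j\partial_w^k\Psi_\theta(s,w)|\le\Gamma(s)e^{w/2},\qquad i,j,k\in\{0,1\},\ s\in[s_0,s_1],\ w\ge0 .
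\]
Then, for every countable $\Theta\subset[0,1]^2$,
\[
\E\sup_{\theta\in\Theta}\sup_{s_0\le s\le s_1}\cM_{s_0,s}(\Psi_\theta)^2\le C\sigma^2,\qquad\sigma^2\coloneqq\int_{s_0}^{s_1}\Gamma(s)^2s^{-3/2}e^{-\lambda b(s)}\dd s .
\]
\end{lemma}

\begin{proof}
Let $|\Psi|,|\partial_w\Psi|\le\eta\Gamma(s)e^{w/2}$. The bracket of $\cM(\Psi)$ then grows at rate at most
\[
C\eta^2\Gamma(s)^2e^{-\lambda b(s)}\sum_{u\in\cN^b_s}e^{-\lambda Y_u(s)}e^{(1-\lambda)w_u(s)}.
\]
Since $\lambda>1$, Doob's inequality and \eqref{eq:density} give $\|\sup_s|\cM_{s_0,s}(\Psi)|\|_2\le C\eta\sigma$.

By monotone convergence we may assume that $\Theta$ is a finite product grid containing $(0,0)$. By telescoping, each $\Psi_\theta$ is a sum of some of the following functions: $\Psi_{(0,0)}$, the increments between neighbouring grid points on the two axes, and the mixed second differences over the grid rectangles. These satisfy the above bound with $\eta$ equal to $1$, to the length of the segment, and to the area of the rectangle, respectively. The values of $\eta$ add up to at most $4$. Minkowski's inequality concludes the proof.
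\end{proof}

We end with a two-point estimate. Start one particle from $Y=z\ge0$ at time $R\ge1$. For $t\in[2R,4R]$, $a\ge0$ and $v\ge1$, let $S(t,a,v)$ be the number of its descendants at time $t$ that stay above $a$ on $[R,t]$ and end in $(a,a+v]$. By \eqref{eq:mto},
\begin{equation}\label{eq:meanS}
\E S(t,a,v)=\int_0^ve^{\lambda(a+v'-z)}q_{t-R}((z-a)_+,v')\dd v' .
\end{equation}

\begin{lemma}\label{lem:two}
Let $S_i=S(t_i,a_i,v_i)$ for $i=1,2$, and let $a^*=\max(a_1,a_2)$. Then
\[
\E[S_1S_2]\le C(1+z)e^{-\lambda z}\,\frac{v_1v_2\,e^{\lambda(v_1+v_2+a^*)}}{R^{3/2}(1+|t_1-t_2|)^{3/2}} .
\]
\end{lemma}

\begin{proof}
Assume $t_1\le t_2$ and $z>a^*$. The function $\phi(w)=(1+w)e^{-\lambda w}$ decreases on $[0,\infty)$. Let $g_i(s,z')$ be the mean contribution to $S_i$ of a particle that is at $z'>a_i$ at time $s\le t_i$. By \eqref{eq:mto} and \eqref{eq:q},
\begin{equation}\label{eq:gi}
g_i(s,z')\le Cv_ie^{\lambda v_i}\phi(z'-a_i)(1+t_i-s)^{-3/2}.
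\end{equation}
Pairs in which the first particle is an ancestor of the second, or equal to it, contribute at most $g_1(R,z)\sup g_2(t_1,\cdot)$. This is within the claimed bound.

By the many-to-two lemma \cite{HR}, the other pairs contribute
\[
2\int_R^{t_1}\E\sum_ug_1(s,Y_u(s))\,g_2(s,Y_u(s))\dd s,
\]
where the sum is over particles that stayed above $a^*$ on $[R,s]$. For this sum,
\begin{align*}
\E\sum_u\phi(Y_u(s)-a^*)^2&=e^{\lambda(a^*-z)}\int_0^\infty q_{s-R}(z-a^*,w)e^{\lambda w}\phi(w)^2\dd w\\
&\le Ce^{\lambda(a^*-z)}(1+z)(1+s-R)^{-3/2}.
\end{align*}
To conclude, use \eqref{eq:gi}, the inequality $t_2-s\ge t_2-t_1$, and
\[
\int_R^{t_1}(1+s-R)^{-3/2}(1+t_1-s)^{-3/2}\dd s\le CR^{-3/2}.\qedhere
\]
\end{proof}

\section{Proof of the intermediate propositions}\label{sec:props}

\subsection{The first half of the time interval}

\begin{proof}[Proof of Proposition \ref{prop:early}]
Take $b=0$. Set $\psi_{t,v}(s,w)=q_{t-s}(w,v)/\kappa(t,v)$ and
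\[
\Sigma_{t,v}(s)=\sum_{u\in\cN^0_s}e^{-\lambda Y_u(s)}\psi_{t,v}(s,Y_u(s)).
\]
On $G_L$ this is the sum in the statement. Let $R=R_k=(3/2)^k$, and let $\Delta_k$ be the supremum of $|\Sigma_{t,v}(s)-\Sigma_{t,v}(R)|$ over $s\in[R,3R/2]$, $t\ge2R$ and $0<v\le t/10$. By continuity, a countable set of pairs $(t,v)$ suffices. By \eqref{eq:ito}, each difference equals $\cM_{R,s}(\psi_{t,v})$.

Use the parameters $\alpha=R/t\in[0,1/2]$ and $\beta=v\sqrt R/t\in[0,\sqrt R/10]$. Put $\gamma=(1-\alpha s/R)^{-1}\in[1,4]$ and $\mathsf s(z)=\sinh(z)/z$. Then
\begin{equation}\label{eq:psi}
\psi_{t,v}(s,w)=\gamma^{3/2}\,w\;\mathsf s\Big(\frac{\gamma\beta w}{\sqrt R}\Big)\exp\Big(-\frac\gamma2\cdot\frac{\alpha w^2+\beta^2s}R\Big).
\end{equation}
Every derivative of $\mathsf s(z)=\frac12\int_{-1}^1e^{rz}\dd r$ is bounded by $e^{|z|}$, and here $|z|\le0.4w$. Hence, for $i,j,m\in\{0,1\}$,
\[
|\partial_\alpha^i\partial_\beta^j\partial_w^m\psi|\le C(1+w)^C(1+\beta)^Ce^{0.4w-\beta^2/2}\le Ce^{w/2-\beta^2/4}.
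\]
Apply Lemma \ref{lem:max} to the part of the parameter range where $\beta\in[n,n+1]$, and sum over $n\ge0$. This gives $\|\Delta_k\|_2\le CR_k^{-1/4}$, so $\sum_k\Delta_k<\infty$ a.s.

For $s\ge R_k$, $t\ge2s$ and $v\le t/10$, we have $|\Sigma_{t,v}(s)-\Sigma_{t,v}(R_k)|\le\sum_{j\ge k}\Delta_j$. For fixed $k$, \eqref{eq:psi} shows that $\psi_{t,v}(R_k,w)\to w$ as $t\to\infty$ and $v/t\to0$. So on $G_L$ the finite sum $\Sigma_{t,v}(R_k)$ tends to $\sum_uY_u(R_k)e^{-\lambda Y_u(R_k)}$. Let $k\to\infty$.
\end{proof}

\subsection{Concentration in a box}

\begin{proof}[Proof of Proposition \ref{prop:box}]
Each error term will be bounded by means of
\begin{equation}\label{eq:rho}
\int_{T/2}^{T+D}\rho(s)^{-3/2}\dd s\le\frac CH .
\end{equation}

\emph{Step 1: the barrier is not hit.} On $G_L$, no particle meets $b$ before time $T/2$. If $H^2\ge T/2$, then $b=0$ and none ever does. Otherwise $e^{\lambda b}=(T/2\rho)^{3/2}$ after time $T/2$. Sum \eqref{eq:V} with $z=0$ over the unit intervals covering $[T/2,T+D]$. By \eqref{eq:rho}, a first hit occurs there with probability at most $C/H$. It therefore suffices to prove \eqref{eq:low} and \eqref{eq:local} with $\cN^b$ in place of $\cN$.

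By \eqref{eq:V} with $z=2H/3$, the supremum over $t$ of the count in \eqref{eq:low} then has mean at most $CH^3T^{-3/2}e^{\lambda(\bar b+2H/3)}$. Markov's inequality gives \eqref{eq:low} outside an event of probability at most $C/H$.

\emph{Step 2: a kernel bound.} Let $\chi_\tau=p_\tau*\chi$ for $\tau>0$, and $\chi_\tau=\chi$ for $\tau\le0$. Define
\[
K_\tau(w,v)=\chi_\tau(v-w)-\chi_\tau(v+w),\qquad\Psi_{t,v}(s,w)=\frac{K_{t-s}(w,v)}{\kappa(t,v)} .
\]
For $\tau>0$ we have $K_\tau(w,v)=\int q_\tau(w,v+z)\chi(z)\dd z$. For $w\ge0$ and $v\ge1$ we have $K_0(w,v)=\chi(v-w)$.

Let $t\in[T,T+D]$, $v\in[H/2,3H]$, $s\in[T/2,T+D]$ and $w\ge0$. We claim that
\begin{equation}\label{eq:kernel}
|(D\partial_t)^i(H\partial_v)^j\partial_w^k\Psi_{t,v}(s,w)|\le C(T/\rho(s))^{3/2}e^{w/2},\qquad i,j,k\in\{0,1\}.
\end{equation}
Since $K_\tau(0,v)=0$, the case $k=0$ follows from the case $k=1$ by integration in $w$. Direct differentiation gives
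\[
|(D\partial_t)^i(H\partial_v)^j\kappa^{-1}|\le C(1+H^2/T)^2\,T^{3/2}H^{-1}e^{v^2/2t}.
\]
Moreover $\partial_\tau K=\frac12\one_{\{\tau>0\}}\partial_v^2K$ and $D\le H^2$. With $\tau=t-s$, the left side of \eqref{eq:kernel} for $k=1$ is therefore at most
\begin{equation}\label{eq:reduce}
C(1+H^2/T)^2\,T^{3/2}H^{-1}e^{v^2/2t}\max_{0\le m\le3}H^m|\partial_v^m\partial_wK_\tau(w,v)| .
\end{equation}
Here $\partial_v^m\partial_wK_\tau=-\chi_\tau^{(m+1)}(v-w)-\chi_\tau^{(m+1)}(v+w)$. There are three cases.

(a) Suppose $s\le T-H^2$. Then $H^2\le T/2$ and $H^2\le\rho\le\tau\le2\rho$. For $\tau\ge1$,
\[
|\chi^{(m+1)}_\tau(z)|\le C\tau^{-(m+2)/2}e^{-z^2/8\tau}.
\]
So for $1\le m\le3$ and all $v\in[0,3H]$,
\[
H^m|\partial_v^m\partial_wK_\tau|\le CH\rho^{-3/2}e^{-w^2/32\rho}.
\]
The same bound holds for $m=0$, by integrating the case $m=1$ in $v$, since $K_\tau(w,0)=0$. This proves \eqref{eq:kernel}, and also
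\begin{equation}\label{eq:driftbound}
|\partial_w\Psi_{t,v}(s,w)|\le C(T/\rho)^{3/2}e^{-w^2/32\rho}.
\end{equation}

(b) Suppose $s>T-H^2$, so that $\rho=H^2$, and $w\le H/100$. If $\tau\le0$, the kernel vanishes. If $\tau>0$, we use
\[
|p_\tau^{(m+1)}(z)|\le C|z|^{-m-2}e^{-0.95z^2/2\tau}.
\]
We have $\tau\le3t/4$. For $H\ge100$ and $|z|\le1$ we also have $|v\pm w+z|\ge0.96v$. Hence
\[
H^m|\partial_v^m\partial_wK_\tau|\le CH^{-2}e^{-1.1v^2/2t}.
\]
As $v^2/t\ge H^2/8T$, the quantity \eqref{eq:reduce} is at most $CT^{3/2}H^{-3}$, as required.

(c) Suppose $s>T-H^2$ and $w>H/100$. The derivatives of $\chi_\tau$ are bounded uniformly in $\tau$. Also $v^2/2t\le9H^2/2T\le0.0045H$, while $w/2\ge0.005H$. So \eqref{eq:reduce} is at most
\[
CT^{3/2}H^4e^{0.0045H}\le CT^{3/2}H^{-3}e^{w/2}.
\]
This completes the proof of \eqref{eq:kernel}.

\emph{Step 3: conclusion.} Apply \eqref{eq:ito} to $\Psi_{t,v}$ between the times $T/2$ and $t$. Its left side is the difference in \eqref{eq:local} divided by $\kappa(t,v)$. This is right-continuous in $t$ and continuous in $v$, so it suffices to consider rational $(t,v)$.

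We always have $e^{-\lambda b}\le(2\rho/T)^{3/2}$. Lemma \ref{lem:max}, \eqref{eq:kernel} and \eqref{eq:rho} give
\[
\E\sup_{t,v}\cM_{T/2,t}(\Psi_{t,v})^2\le C\int_{T/2}^{T+D}\Big(\frac T\rho\Big)^3T^{-3/2}\Big(\frac\rho T\Big)^{3/2}\dd s\le\frac CH .
\]
The derivative $b'$ equals $3/(2\lambda\rho)$ on $(T/2,T-H^2)$ and vanishes elsewhere. By \eqref{eq:driftbound} and \eqref{eq:density}, the supremum over $(t,v)$ of the absolute value of the drift term in \eqref{eq:ito} has mean at most
\[
C\int_{T/2}^{T}\frac1\rho\Big(\frac T\rho\Big)^{3/2}T^{-3/2}\int_0^\infty(1+w)e^{-w^2/32\rho}\dd w\dd s\le C\int_{T/2}^T\rho^{-3/2}\dd s\le\frac CH .
\]
Markov's inequality, applied to both terms, proves \eqref{eq:local}.
\end{proof}

\subsection{Exceptionally advanced particles}

\begin{proof}[Proof of Proposition \ref{prop:dips}]
Take $L=0$, and let $R=2^j$ be large. Put
\[
\mathcal J_R=\mathcal J\cap(2R,4R],\qquad\sigma_R=R^{-3/2}\sum_{n\in\mathcal J_R}e^{\lambda a_n}.
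\]
Let $E_R\in\cF_{4R}$ be the event that $\min_uY_u(n)\le a_n+1$ for some $n\in\mathcal J_R$.

For a particle at $z\in(\sqrt R,2\sqrt R]$ at time $R$, let $S=\sum_{n\in\mathcal J_R}S(n,a_n,1)$. For $v'\le1$ we have $q_{n-R}(z-a_n,v')\ge czv'R^{-3/2}$. So \eqref{eq:meanS} gives $\E S\ge cze^{-\lambda z}\sigma_R$. By Lemma \ref{lem:two},
\[
\E S^2\le Cze^{-\lambda z}R^{-3/2}\sum_{n,n'\in\mathcal J_R}\frac{e^{\lambda a_n}+e^{\lambda a_{n'}}}{(1+|n-n'|)^{3/2}}\le Cze^{-\lambda z}\sigma_R .
\]
By Cauchy--Schwarz, $\Prob(S>0)\ge cze^{-\lambda z}\sigma_R$. The subtrees are independent, so
\[
\Prob(E_R\mid\cF_R)\ge1-e^{-c\sigma_RU_R},\qquad U_R\coloneqq\sum_{u\in\cN_R}Y_u(R)e^{-\lambda Y_u(R)}\one_{\{\sqrt R<Y_u(R)\le2\sqrt R\}} .
\]
By \eqref{eq:gibbs}, whose proof used only Theorem \ref{th:main}(i), $U_R$ has a positive limit almost surely. The series $\sum_j\sigma_{2^j}$ diverges along even $j$ or along odd $j$. The conditional Borel--Cantelli lemma along that subsequence shows that $E_R$ occurs infinitely often.
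\end{proof}

\subsection{Downward deviations}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
It suffices to argue on $G_L$ for each $L$. Let $R$ run through the powers of $2$, and write $\E^R$ for expectation given $\cF_R$. Asymptotic statements about $\cF_R$-measurable quantities hold almost surely on $G_L$, with constants that may be random.

Put $\mathcal W_R=\sum_ue^{-\lambda Y_u(R)}$. By \eqref{eq:mto}, $\E[\mathcal W_R;G_L]\le CR^{-1/2}$. By Borel--Cantelli, eventually
\begin{equation}\label{eq:WR}
\mathcal W_R\le R^{-0.45}.
\end{equation}
For a fixed $\gamma>0$, set
\[
k=\gamma\log\log R,\qquad a=\tfrac3{2\lambda}\log R+k .
\]
For $u\in\cN_R$, let $S_u(t,v)$ be the variable $S(t,a,v)$ in the subtree of $u$, and let $S(t,v)=\sum_uS_u(t,v)$.

By \eqref{eq:q}, replacing $(z-a)_+$ by $z$ in \eqref{eq:meanS} changes the kernel by at most $Cav'R^{-3/2}$. Since $a\mathcal W_R\to0$, Proposition \ref{prop:early} gives, uniformly in $t\in[2R,4R]$ and $1\le v\le R^{0.4}$,
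\begin{equation}\label{eq:ES}
\E^RS(t,v)\sim z_\infty\int_0^ve^{\lambda(a+v')}\kappa(t,v')\dd v'\asymp ve^{\lambda(v+k)} .
\end{equation}
If moreover $a+v=y(t,x)$ and $v\to\infty$, then $v=x-k+O(1)$, and \eqref{eq:f} gives
\begin{equation}\label{eq:ES2}
\E^RS(t,v)\sim Z_\infty(1-k/x)f(t,x).
\end{equation}

\emph{Proof of (i).} Take $\gamma\in(1/\lambda,\ell)$ and $\delta\in(0,1/2)$. For each particle counted in $S_u(t,v)$, follow the line of its first children during $[t,t+1/R]$. Keep the particle if the displacement of $Y$ along this line stays within $\delta$. This defines $\widetilde S_u\le S_u$, with $\E^R\widetilde S_u\ge(1-\delta)\E^RS_u$ for large $R$.

By Lemma \ref{lem:two}, $\sum_u\E^R\widetilde S_u^2\le Cv^2e^{2\lambda v+\lambda k}$. For independent $\xi_i\ge0$, the inequality $e^{-x}\le1-x+x^2/2$ on $[0,\infty)$ yields
\[
\Prob\Big(\sum\xi_i\le\sum\E\xi_i-\eta\Big)\le\exp\Big(-\eta^2\Big/\Big(2\sum\E\xi_i^2\Big)\Big).
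\]
With \eqref{eq:ES}, this gives
\[
\Prob\Big(\sum_u\widetilde S_u(t,v)\le(1-2\delta)\E^RS(t,v)\,\Big|\,\cF_R\Big)\le\exp(-ce^{\lambda k})=\exp\big(-c(\log R)^{\lambda\gamma}\big).
\]
Since $\lambda\gamma>1$, we can take a union bound over the $O(R^3)$ pairs with $t\in R^{-1}\mathbb Z\cap[2R,4R]$ and $v\in\delta\mathbb Z\cap[1,R^{0.4}]$, and then apply Borel--Cantelli. Eventually, for all these pairs and all $t'\in[t,t+1/R]$,
\[
\#\{u:Y_u(t')\le a+v+\delta\}\ge(1-2\delta)\E^RS(t,v).
\]
Given $(t',x)$ in the range of (i), take the largest grid value $v$ with $a+v+\delta\le y(t',x)$. By \eqref{eq:ES2}, the lower limit in (i) is at least $(1-2\delta)e^{-2\lambda\delta}(1-\gamma/\ell)Z_\infty$. Let $\delta\to0$ and $\gamma\downarrow1/\lambda$.

\emph{Proof of (ii).} Let $n=\lfloor R^{0.01}\rfloor$. For $1\le i\le n$, put
\[
t_i=2R+iR/n,\qquad v_i=y(t_i,x_{t_i})-a\sim(\ell-\gamma)\log\log R,\qquad\theta_i=e^{-\lambda v_i}.
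\]
Let $N^i=N(t_i,x_{t_i})$, let $N^i_u$ be the contribution of $u\in\cN_R$ to it, and let $\xi_i=e^{-\theta_iN^i}$. We bound $\E^R\xi_i$ from below, and then show that the $\xi_i$ are almost uncorrelated.

For $v\ge1$, define
\[
\omega(\tau,v)=\E_0\big[1-\exp\big(-e^{-\lambda v}\#\{u:Y_u(\tau)\le v\}\big)\big].
\]
For $\tau\ge2$, kill particles at $-h$, where $h=\frac2\lambda\log\tau$. By \eqref{eq:mto} and \eqref{eq:q}, $\omega\le\tau^{-2}+Ch(v+h)\tau^{-3/2}$. Hence, for all $\tau>0$,
\[
\omega(\tau,v)\le\min(1,Cv\tau^{-5/4}),\qquad\text{and}\qquad\int_0^\infty\omega(\tau,v)\dd\tau\le Cv^{4/5}.
\]
Let $\eta_u^i=\E^R[1-e^{-\theta_iN^i_u}]$ and $z=Y_u(R)>0$. If $z>a$, stop the descendants of $u$ when they first hit $a$. Since $1-e^{-x}$ is subadditive,
\[
\eta^i_u\le\theta_i\E^RS_u(t_i,v_i)+e^{\lambda(a-z)}\E_z\big[\omega(t_i-R-\zeta_a,v_i);\ \zeta_a\le t_i-R\big],
\]
where $\zeta_a$ is the hitting time of $a$ by $B$. On $[R/2,\infty)$, the density of $\zeta_a$ is at most $CzR^{-3/2}$. On $\{\zeta_a\le R/2\}$, we have $\omega\le Cv_iR^{-5/4}$. If instead $z\le a$, concavity gives $\eta_u^i\le e^{\lambda(a-z)}\omega(t_i-R,v_i+a-z)$. In both cases,
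\[
\eta_u^i\le\theta_i\E^RS_u(t_i,v_i)+Ce^{\lambda(k-z)}\big(zv_i^{4/5}+R^{1/4}\log R\big).
\]
By \eqref{eq:gi} and \eqref{eq:WR}, $\max_{u,i}\eta_u^i\to0$. By \eqref{eq:WR} and \eqref{eq:ES}, the sum over $u$ of the last term is negligible compared with $\theta_i\E^RS(t_i,v_i)\asymp v_ie^{\lambda k}$. Therefore, uniformly in $i$,
\begin{equation}\label{eq:laplace}
-\log\E^R\xi_i=-\sum_u\log(1-\eta^i_u)\le(1+o(1))\,\theta_i\E^RS(t_i,v_i)=o(\log R),
\end{equation}
where the last step uses $\lambda\gamma<1$.

For $i\ne j$, let $\pi_u=\Prob(N_u^i>0,\,N_u^j>0\mid\cF_R)$. Then
\[
\E^Re^{-\theta_iN_u^i-\theta_jN_u^j}\le(1-\eta^i_u)(1-\eta^j_u)+\pi_u .
\]
Put $a'=\frac{0.4}\lambda\log R$. Either some descendant of $u$ reaches $a'$, or Lemma \ref{lem:two} applies with $a_1=a_2=a'$, with $e^{\lambda v_1},e^{\lambda v_2}=R^{1.1+o(1)}$, and with $|t_i-t_j|\ge R^{0.99}$. Thus
\[
\sum_u\pi_u\le R^{0.4}\mathcal W_R+R^{2.2+0.4-1.5-1.485+o(1)}\longrightarrow0 .
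\]
Hence $\E^R[\xi_i\xi_j]\le(1+o(1))\E^R\xi_i\,\E^R\xi_j$, uniformly in $i\ne j$. Also $\E^R\xi_i^2/(\E^R\xi_i)^2\le1/\E^R\xi_i=R^{o(1)}$ by \eqref{eq:laplace}. The conditional variance of $n^{-1}\sum_i\xi_i/\E^R\xi_i$ therefore tends to $0$.

It follows that, with conditional probability tending to $1$, some $i$ satisfies $\xi_i\ge\frac12\E^R\xi_i$. So this happens for infinitely many $R$, almost surely on $G_L$. For such an $i$, \eqref{eq:laplace} and \eqref{eq:ES2} give
\[
N^i\le(1+o(1))\E^RS(t_i,v_i)=(1+o(1))(1-\gamma/\ell)Z_\infty f(t_i,x_{t_i}).\qedhere
\]
\end{proof}

\end{document}
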